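\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\spp}{\mathsf p}
\newcommand{\sd}{\mathsf d}
\allowdisplaybreaks

\title{The Blast-Wave Analogy for Steady Hypersonic Full Euler Flows
past Blunt Bodies of Revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a blunt body, the hypersonic similarity law takes the form of the
blast-wave analogy: far behind the nose, the steady flow should be the
cylindrical Sedov--Taylor blast wave whose energy is the drag. We prove this
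for the three-dimensional axisymmetric full Euler equations, for every
adiabatic exponent $1<\gamma\le5/3$. The result holds for every entropy
solution with a bow shock whose axial velocity is at least the critical speed
downstream of some cross-section. The nose is arbitrary, the shock may be
detached, and neither smallness nor a bound on the total variation is assumed.
At distance $x$ and Mach number $M\le\infty$, the shock radius and, in $L^1$,
the density, velocity and pressure agree with the blast wave up to a relative
error $O(x^{-\delta}+\sqrt x/M)$. The proof rests on a Lyapunov functional
which decreases however far the flow is from the blast wave. We also construct
global steady flows which satisfy the hypotheses.
\end{abstract}

\section{Introduction and Main Theorems}

The subject of this paper is the hypersonic similarity law for bodies with a
blunt nose. For a pointed body of slenderness $\tau$ in a stream of Mach number
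$M$, Tsien \cite{Tsien} and Hayes \cite{Hayes} found that the rescaled flow
depends, to leading order, only on $M\tau$. It is an unsteady flow in one
dimension less, with the axial distance as time; see also \cite{VanDyke}.
For a blunt body, the nose delivers an energy equal to its drag to each slice
of gas that it crosses. Far downstream, the slice should therefore look like
the self-similar blast wave of Sedov \cite{Sedov} and Taylor \cite{Taylor}.
This is the \emph{blast-wave analogy} of Lin \cite{Lin}, Cheng--Pallone
\cite{CP}, Lees--Kubota \cite{LK} and Chernyi \cite{Chernyi}. For a body of
revolution of diameter $d$ and drag coefficient $C_D$ in air, it predicts the
shock shape
\begin{equation}\label{classical}
r/d\approx0.795\,C_D^{1/4}(x/d)^{1/2}
\end{equation}
for any shape of the nose; see \cite[\S4.8]{Anderson}.

The analogy has been compared with experiments and computations \cite{Luk,YS}.
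It has also been studied by formal expansions \cite{Sychev,Yakura}, because the
small-disturbance scaling fails in the hot entropy layer formed by the
streamlines which pass near the nose. As far as we know, it has not been proved.

The rigorous theory of hypersonic similarity concerns pointed bodies. Planar
potential flows were treated in \cite{KXZ1,KXZ2,CKXZ2}. Our starting point is
the work of Chen--Kuang--Xiang--Zhang \cite{CKXZ}, who proved the law, with the
optimal rate $\tau^2$, for planar full Euler flows which are small $BV$
perturbations of a constant state. Kang--Long--Yuan \cite{KLY} treated wedges
and cones for measure solutions whose shock layer is concentrated on the body.
Related existence results concern perturbed conical flows \cite{LL,LWY},
large curved wedges \cite{HQ}, and irrotational flows past blunted wedges
\cite{BX}. Here we prove the blast-wave analogy for the three-dimensional
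axisymmetric full Euler equations and for entropy solutions of arbitrary size.

Let $x$ and $r$ be the axial and radial coordinates, and $u$ and $v$ the
corresponding velocity components. The equations and the entropy condition are
\begin{equation}\label{euler}
\begin{cases}
(r\rho u)_x+(r\rho v)_r=0,\\
(r(\rho u^2+p))_x+(r\rho uv)_r=0,\\
(r\rho uv)_x+(r(\rho v^2+p))_r=p,\\
(r\rho uB)_x+(r\rho vB)_r=0,\qquad (r\rho uS)_x+(r\rho vS)_r\ge0,
\end{cases}
\end{equation}
where $B=\frac12(u^2+v^2)+\frac{\gamma p}{(\gamma-1)\rho}$ and
$S=\log(p\rho^{-\gamma})$. Throughout the paper,
\[
1<\gamma\le\frac53,\qquad k=\frac1\gamma,\qquad \mu=1-k,\qquad
\kappa=\frac{\gamma-1}{\gamma+1}.
\]
We choose units so that the free stream $(\rho_\infty,u_\infty,0,p_\infty)$ has
$\rho_\infty u_\infty=1$ and $B=\frac12$. Then
\begin{equation}\label{free}
u_\infty^{-2}=1+\frac{2}{(\gamma-1)M^2},\qquad
p_\infty=\frac{u_\infty}{\gamma M^2},
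\end{equation}
and the critical speed, at which the flow is sonic, is $\sqrt\kappa$. The value
$M=\infty$ is allowed. Behind a shock of inclination $\beta>0$ with
$M\sin\beta\ge1$, the Rankine--Hugoniot conditions give
\begin{equation}\label{RH}
\begin{gathered}
u_\infty-u=p-p_\infty=v\tan\beta=(1-\kappa)u_\infty(\sin^2\beta-M^{-2}),\\
\rho_\infty/\rho=\kappa+(1-\kappa)(M\sin\beta)^{-2}.
\end{gathered}
\end{equation}

We use only the part of the flow behind some cross-section, which we place at
$x=1$. There the body is $\{r\le g(x)\}$ and the bow shock is $\{r=s(x)\}$.

\begin{definition}[Entropy solutions]\label{def}
Let $2\le x_*\le\infty$, and let $0\le g<s$ be Lipschitz on bounded subsets of
$[1,x_*)$. An entropy solution with bow shock $s$ is a distributional solution
of \eqref{euler} in $\Omega=\{1<x<x_*,\ g(x)<r<s(x)\}$ such that:
\begin{enumerate}
\item[\rm(i)] $u$, $v$, $\log\rho$ and $\log p$ are bounded on bounded subsets
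of $\Omega$;
\item[\rm(ii)] it has a strong trace on $\{r=s\}$, given by \eqref{RH} with
$\tan\beta=s'$, where $\beta>0$ and $M\sin\beta\ge1$ a.e.;
\item[\rm(iii)] it has a strong trace on $\{r=g>0\}$, which satisfies $v=g'u$.
\end{enumerate}
\end{definition}

The traces exist, for example, for solutions of locally bounded variation. Set
\begin{equation}\label{drag}
m_0=s^2-2\int_g^s\rho u\,r\dd r,\qquad
D(x)=2\int_g^s\big(\rho u(u_\infty-u)-p\big)r\dd r+p_\infty s^2 .
\end{equation}
By conservation of mass, $m_0$ is constant. It vanishes for a solid body; for a
body with a duct, $\pi m_0$ is the mass flux through the duct. For a solid
body, conservation of momentum shows that $\pi D(x)$ is the axial pressure
force on the part ahead of $x$. We call $\pi D$ the drag.

The cylindrical blast wave with energy $\pi D$ per unit length, in a cold gas
of unit density, has at time $t$ the radius $R=(4D/J)^{1/4}t^{1/2}$. Its
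density, velocity and pressure are $\varrho(r/R)$, $\dot R\,\mathcal U(r/R)$
and $\dot R^2\mathcal P(r/R)$. The profiles and the constant $J$ depend only on
$\gamma$, and are recalled in \S\ref{profile}.

\medskip\noindent
{\bf Problem I.} \emph{Show that a steady flow past an arbitrary nose
approaches this blast wave, with $t=x$, in the range $1\ll x\ll M^2$.}

\medskip\noindent
{\bf Problem II.} \emph{Construct exact global solutions of \eqref{euler} which
have this behavior.}

\medskip\noindent
{\bf Assumptions.} For some $A\ge1$ and $0<\nu<\frac12$:
\begin{enumerate}
\item[$\mathbf{(g)}$] $0\le g'(x)\le Ax^{\nu-1}$ for $x>1$, and
$0\le m_0\le g(1)^2$.
\item[$\mathbf{(u)}$] $u\ge\sqrt\kappa$ in $\Omega$.
\item[$\mathbf{(U)}$] $s(1)\le A$, $D(1)\ge1/A$, and $S\ge-A$ in
$\Omega\cap\{x<2\}$.
\end{enumerate}
Assumption $\mathbf{(g)}$ includes blunt-nosed cylinders ($g$ constant) and
bounded bodies ($g=0$). Assumption $\mathbf{(U)}$ fixes the size of the
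constants, and $A$ may be arbitrarily large. Nothing is assumed for $x<1$,
where the flow may be transonic.

Our main result solves Problem I.

\begin{theorem}\label{main}
There are $C_0,C_1,\delta>0$, depending only on $(\gamma,\nu,A)$, with the
following property. Consider any entropy solution which satisfies
$\mathbf{(g)}$, $\mathbf{(u)}$ and $\mathbf{(U)}$, with $x_*\le M^2/C_0$.
Then $D$ is nondecreasing, its limit $D_*$ at $x_*$ is at most $C_1$, and
$D_*-D(x)\le C_1x^{\nu-1/2}$. Set
\[
R(x)=\Big(\frac{4D(x)}{J}\Big)^{1/4}x^{1/2},\qquad
\tau_0(x)=\frac{R(x)}{2x},\qquad
\Delta(x)=x^{-\delta}+\frac{\sqrt x}{M}.
\]
Then, for every $x\in(1,x_*)$,
\begin{equation}\label{shocklaw}
\Big|\frac{s(x)}{R(x)}-1\Big|\le C_1\Delta(x),
\end{equation}
and, for a.e.\ $x\in(1,x_*)$,
\begin{equation}\label{flowlaw}
\int_{g}^{s}\Big(\Big|\rho-\varrho\big(\tfrac rs\big)\Big|
+\rho\Big|\frac v{\tau_0}-\mathcal U\big(\tfrac rs\big)\Big|
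+\Big|\frac p{\tau_0^2}-\mathcal P\big(\tfrac rs\big)\Big|\Big)
\frac{r\dd r}{s^2}\le C_1\Delta(x).
\end{equation}
\end{theorem}

The slenderness of the flow at $x$ is $\tau_0\asymp x^{-1/2}$. In the language
of hypersonic similarity, the error is thus $O(\tau_0^{2\delta}+(M\tau_0)^{-1})$.
The law cannot persist for $x\gg M^2$, since $s'\ge1/M$. At infinite Mach
number, $D(1)>0$ by Lemma \ref{energy} below, so that $\mathbf{(U)}$ always
holds for some $A$.

\begin{corollary}
Let $M=x_*=\infty$. For every entropy solution which satisfies $\mathbf{(g)}$
and $\mathbf{(u)}$, the total drag $\pi D_*$ is finite and positive, and, for
some $\delta>0$,
\[
s(x)=(4D_*/J)^{1/4}x^{1/2}\big(1+O(x^{-\delta})\big).
\]
The left-hand side of \eqref{flowlaw} is also $O(x^{-\delta})$.
\end{corollary}

For $\gamma=7/5$, the tabulated value $J\approx1.25$ gives \eqref{classical}.
Our second result solves Problem II. It also confirms the growth rate of the
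body behind a paraboloidal shock which was found formally in
\cite{Sychev,Yakura}.

\begin{theorem}\label{exist}
Let $M=\infty$, and let $m_0$ be sufficiently large. There is a function $g$ on
$[m_0/2,\infty)$ with $g(m_0/2)=\sqrt{m_0}$ and $g\asymp xg'\asymp x^{1/(2\gamma)}$,
and there is a global steady flow past the ducted body
$\{x\ge m_0/2,\ \sqrt{m_0}\le r\le g(x)\}$, whose only discontinuity is the
shock $s=\sqrt{2x}$. After lengths are divided by $m_0$, this flow satisfies
$\mathbf{(g)}$, $\mathbf{(u)}$ and $\mathbf{(U)}$ with $x_*=\infty$ and
$\nu=1/(2\gamma)$.
\end{theorem}

The body in Theorem \ref{exist} is produced by the construction. We do not
prove that a flow exists past an arbitrary given nose; Theorem \ref{main}
describes every such flow which satisfies $\mathbf{(u)}$. Some assumption of
this kind is necessary. Indeed, take the conical flow past a slender cone,
continue the body as a cylinder for $x>1$, and fill the gap with gas at rest at
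the surface pressure of the cone. This is an entropy solution with a conical
shock. We do not claim that $\delta$ is optimal, and we do not treat planar or
non-axisymmetric flows.

The method of \cite{CKXZ} is based on an $L^1$-Lipschitz solution operator for
small $BV$ data. It is not available here: the flow at $x=1$ is not close to
any known solution, and the limit has infinite temperature on the axis and zero
pressure ahead of the shock. We proceed in three steps.

\smallskip\noindent{\bf Step 1.} In stream coordinates, the drag density is the
energy density of an unsteady flow plus a nonnegative defect. The defect has a
favorable sign in the momentum flux. Hence the small-disturbance approximation
never has to be justified inside the entropy layer.

\smallskip\noindent{\bf Step 2.} We compare each cross-section with the blast
wave of the same mass by a relative energy. The comparison velocity is the
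radius times a function of the mass fraction, and the entropy is a weighted sum
of $S$ and $e^{S/\gamma}$.

\smallskip\noindent{\bf Step 3.} By Jensen's inequality, the dissipation of this
functional is bounded below, for all states, by an explicit function of the
shock slope alone. We check by hand that this function is positive away from
the slope of the blast wave.

\smallskip
Relative entropy goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}, and
shifts of the reference shock were used by Leger--Vasseur \cite{LV}. We also
borrow the generalized entropies of Harten \cite{Harten}, the use of rescaled
energies as in \cite{DR}, and the treatment of energy defects as in \cite{BFH}.
The main new ingredient is the inequality of Step 3.

In \S2 we recall the blast wave and prove that inequality. In \S3 we derive the
basic identities and bounds for steady flows. Theorems \ref{main} and
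\ref{exist} are proved in \S4 and \S5. Appendix A contains the elementary
estimate needed in Step 3. In \S3 and \S4, the positive constants $c$ and $C$,
and those implied by $O(\cdot)$ and $\asymp$, depend only on $(\gamma,\nu,A)$.

\section{The Blast Wave and a Dissipation Inequality}

\subsection{The blast wave in the mass coordinate}\label{profile}

Let $V_1=1-\kappa=k(1+\kappa)$ and $e^{S_*}=(1-\kappa)\kappa^\gamma$. Note that
$k\ge\frac35$ and $\kappa\le\frac14$. Define $W$ on $(0,1]$ by
\begin{equation}\label{ode}
zW'=\frac{W(1-W^2)(\gamma-1-W)}{N},\qquad N=\gamma-1+(\gamma+1)W^2,\qquad
W(1)=\kappa .
\end{equation}
Then define $V$, $P$ and $\bar X$ by
\[
V=k(1+W),\qquad P=\frac{(\gamma-1)zV^2}{2W},\qquad
z\bar X'=(1-V)\bar X,\quad \bar X(1)=1,
\]
and set
\[
\bar\eta=\bar X',\quad \bar e=\frac{P\bar\eta}{\gamma-1},\quad
\ell=(zV)',\quad n=\ell-V^2,\quad
J=\int_0^1\big(\bar e+\tfrac12\bar XV^2\big)\dd z .
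\]
At $z=1$ we have $V=P=V_1$, $\bar\eta=\kappa$ and $\bar e=\frac12V_1^2$.
Integrals written without limits and without a differential are taken over
$0<z<1$.

\begin{lemma}\label{prof}
The functions $W/z$, $V$, $P$, $n$ and $\bar X/z^\mu$ are positive and analytic
on $[0,1]$. Moreover, $\kappa z\le W\le\kappa$, $\ell\le1$, and
\begin{gather}
0<zW'\le\frac\kappa2-\frac{2(\kappa-W)^2}{5\kappa},\label{Wp}\\
P'=n+\tfrac12V^2,\qquad zP\bar\eta^\gamma=e^{S_*},\qquad
(z\bar e)'=P(\bar XV)',\label{id}\\
\gamma PV'=(1-V)\big(n+\tfrac{2-\gamma}2V^2\big).\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
For $0<W\le\kappa$, the right-hand side of \eqref{ode} lies in $(0,W)$ and
equals $W+O(W^2)$. Hence $z$ is $W$ times a positive analytic function of
$W\in[0,\kappa]$, with $\mathrm dz/\mathrm dW>0$, and $W/z$ is decreasing. This
gives the analyticity and the bounds for $W$. Next,
\[
zW'\le\frac{W(\gamma-1-W)}N=\frac\kappa2-\frac{(\kappa-W)^2}{2(\kappa+W^2)},
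\]
and $\kappa+W^2\le\frac54\kappa$. This proves \eqref{Wp}, and
$\ell\le V_1+\kappa/2\le1$. From \eqref{ode} we compute
\[
\frac{zV'}{1-V}=\frac{W(1-W^2)}N,\quad
\frac{zP'}P=\frac{W(2\gamma-1+W^2)}N,\quad
n=\frac{V^2((\gamma-1)^2-W^2)}N>0,
\]
and $z\bar\eta'/\bar\eta=-V-zV'/(1-V)$. Substitution gives \eqref{id2} and the
first two identities in \eqref{id}. Finally,
$z\bar e=e^{S_*}\bar\eta^{1-\gamma}/(\gamma-1)$ and $\bar XV=\bar X-z\bar\eta$,
so both sides of the third identity equal $-zP\bar\eta'$.
\end{proof}

Let $R(t)^2=2at$ and $z=m/R^2$. By \eqref{id}, the functions $r^2=R^2\bar X(z)$,
$\rho=1/\bar\eta(z)$ and $p=\dot R^2P(z)$ solve the unsteady Lagrangian equations
\[
(r^2)_m=1/\rho,\qquad r_{tt}+2rp_m=0,\qquad (p\rho^{-\gamma})_t=0,
\]
with the strong shock conditions at $z=1$ and the energy $\pi a^2J$. This is
Sedov's solution \cite{Sedov}, and the formula for $P$ is his energy integral.
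The profiles in Theorem \ref{main} are defined by
\[
(\varrho,\mathcal U,\mathcal P)\big(\bar X^{1/2}\big)
=\big(1/\bar\eta,\ V\bar X^{1/2},\ P\big).
\]

Set $b=k^3/8$, $K_1=n+\frac12V^3$ and $d_0=\frac12V_1^2+k\int P\bar\eta$.

\begin{lemma}\label{ints}
We have
\begin{equation}\label{int1}
\int(z\bar e)'=\int\bar XVP'=\tfrac12V_1^2,\qquad
d_0\ge k^2\big(1+\tfrac54\kappa+\tfrac12\kappa^2\big).
\end{equation}
The function
\begin{equation}\label{Gamma}
\Gamma=(\gamma-1)PV+\frac{\gamma PV'\bar X}{\bar\eta}-zn
-\int_z^1PV'-\int_0^zK_1
\end{equation}
is constant, and $(\gamma-1)b<\Gamma<(\gamma-1)kP(0)$.
\end{lemma}

\begin{proof}
The equalities follow from \eqref{id} and an integration by parts. Using
$P'=(zV)'-\frac12V^2$, $(z\bar X)'=(2-V)\bar X$, $\bar X\le1$ and $V'>0$, we find
\[
\int P\bar\eta=\int\bar X\big(V-\tfrac12V^2\big)=\frac12\int V(z\bar X)'
\ge\frac12\int V\ge\frac k2\Big(1+\frac\kappa2\Big).
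\]
This gives the bound for $d_0$. By \eqref{id2}, the second and third terms in
\eqref{Gamma} add up to $\frac{2-\gamma}2zV^2$. Hence
\[
\Gamma'=(\gamma-1)P'V+\gamma PV'+\tfrac{2-\gamma}2(V^2+2zVV')-K_1 .
\]
This vanishes by \eqref{id}, \eqref{id2} and $zV'=n-V+V^2$. Evaluation at $z=0$
gives the upper bound for $\Gamma$. At $z=1$, using $V\ge k(1+\kappa z)$ and
$k=\frac{1-\kappa}{1+\kappa}$, we obtain
\[
\Gamma=\frac12\int V^2(2-V)-\frac{V_1^2}2
\ge\frac{k^2}{2(1+\kappa)}\Big(\frac\kappa2+\frac{\kappa^2}6
+\frac{5\kappa^3}{12}+\frac{\kappa^4}4\Big)>\frac{k^2\mu}8=(\gamma-1)b .
\qedhere
\]
\end{proof}

Since $P$ is increasing, it follows that
\begin{equation}\label{bsmall}
kP-b\ge c,\qquad z\bar e-b\bar X\ge(kP(0)-b)\bar X\ge cz\bar\eta .
\end{equation}
Our entropy function is
\[
\Psi(z,\Sigma)=(z\bar e-b\bar X)\Sigma+\gamma b\bar X\big(e^{\Sigma/\gamma}-1\big).
\]
By \eqref{bsmall}, it is increasing in $\Sigma$.

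\subsection{The dissipation inequality}

In what follows, $w>0$ is a parameter and $\omega=w-1$. In \S4, $w$ will
compare the slope of the bow shock with that of the blast wave. Since
$V-\mu\ge\frac15$, we have $V+\mu\omega\asymp1+w$. Define
\begin{equation}\label{Kw}
K_w=wn+\frac{(w\ell-n)^2}{2(V+\mu\omega)}=wK_1+\omega L+\omega^2j_w,
\end{equation}
where
\[
L=VP'-\tfrac\mu2V^2,\qquad j_w=\frac{(\ell-\mu V)^2}{2(V+\mu\omega)} .
\]
The equality in \eqref{Kw} follows from
$w\ell-n=V(V+\mu\omega)+\omega(\ell-\mu V)$.

\begin{lemma}\label{logc}
For all $w>0$, we have $wK_1\log\dfrac{K_w}{wK_1}\ge\omega L$.
\end{lemma}

\begin{proof}
Fix $z$. Put $y=1/w$, $\zeta=V-\mu$, $G=\mu+\zeta y$ and $q=(\ell-ny)/G$. Then
$f(y)=K_w/w=n+\frac12Gq^2$ satisfies
\[
f'=-nq-\tfrac12\zeta q^2,\qquad f''=(n+\zeta q)^2/G,\qquad
f(1)=K_1,\qquad f'(1)=-L .
\]
On $(0,\ell/n]$, which contains $1$, we have $0\le Gq\le\ell\le1<8\zeta$. Hence
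\[
ff''-f'^2=\frac{n(n+\zeta q)^2}G+q^2\Big(\frac{\zeta^2q^2}4-\frac{n^2}2\Big)
\ge\frac{n^2q}{2G}(8\zeta-Gq)\ge0 .
\]
Thus $\log f$ is convex there, and $K_1\log(f/K_1)\ge L(1-y)$. This persists
for $y>\ell/n$, because $f(y)\ge n=f(\ell/n)$ and $L>0$. It remains to multiply
by $w$.
\end{proof}

The next lemma is proved in Appendix A.

\begin{lemma}\label{Hpos}
There is $c=c(\gamma)>0$ such that, for all $w>0$,
\[
H(w):=(d_0-2b)(w\log w-\omega)+\gamma b\big(w^{1+2k}-w-2k\omega\big)
-\omega^2\int j_w\ \ge\ \frac{c\,\omega^2}{1+w}.
\]
\end{lemma}

A \emph{state} is a triple $(\eta,\sv,\se)$ of functions on $(0,1)$ such that
$\log\eta$, $\sv$ and $\log\se$ are bounded and $\int\eta\le1$. For a state, set
\[
X(z)=\int_0^z\eta,\quad \spp=\frac{(\gamma-1)\se}\eta,\quad
\hat\eta=\frac\eta{\bar\eta},\quad \hat e=\frac{\se}{\bar e},\quad
\Sigma=\log\hat e+(\gamma-1)\log\hat\eta .
\]
With $h(y)=y-1-\log y$, we measure the distance to the blast wave by
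\[
\mathcal H=\int\Big((\sv-V\sqrt X)^2+\bar\eta\,h(\hat e)+\bar\eta\,h(\hat\eta)\Big).
\]
The interior part of the dissipation will be
\begin{align*}
\mathcal Q_w={}&\int\Big(\tfrac12V\sv^2-(w\ell-n)\sqrt X\,\sv+wn(z\eta-X)
+\spp(V\eta+V'X)-w\Psi_z(z,\Sigma)\Big)\\
&+\mu\omega\Big(\int\big(\tfrac12\sv^2+\se\big)-J\Big),
\end{align*}
where $\Psi_z$ is the partial derivative at fixed $\Sigma$. All integrals
converge, since $\bar\eta\asymp z^{-k}$.

\begin{proposition}\label{key}
Let $0<\vartheta_0<1$. There are $c,C>0$, depending only on
$(\gamma,\vartheta_0)$, such that for every state, every $w>0$ and every
$\vartheta\in[\vartheta_0,1]$,
\[
\mathcal Q_w+w\Psi\big(1,2\log(\vartheta w)\big)\ge
c\Big(w\mathcal H+\frac{\omega^2}{1+w}\Big)-C\,\frac{1-\vartheta}{1+w^2}.
\]
\end{proposition}

\begin{proof}
1. Put $V_w=(w\ell-n)/(V+\mu\omega)$ and
$\mathcal S=\frac12\int(V+\mu\omega)(\sv-V_w\sqrt X)^2$. We complete the square
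in $\sv$ and use $\mu\se=k\spp\eta=kP\bar\eta\hat e$. This gives
\begin{equation}\label{split}
\mathcal Q_w=\mathcal S+\int\big(T_1+\dots+T_6-w\Psi_z-K_w\big)-\mu\omega J,
\end{equation}
where
\begin{align*}
T_1&=w(kP-b)\bar\eta\hat e,& T_2&=wb\bar\eta\hat e,& T_3&=(V-k)P\bar\eta\hat e,\\
T_4&=V'X\spp,& T_5&=wzn\eta,& T_6&=K_w(1-X).
\end{align*}

2. Let $\lambda=\log\hat\eta$. Since $1-X\ge\int_z^1\eta$, Jensen's inequality gives
\[
\bar X\log\frac X{\bar X}\ge\int_0^z\bar\eta\lambda,\qquad
(1-\bar X)\log\frac{1-X}{1-\bar X}\ge\int_z^1\bar\eta\lambda .
\]
For $T_2$ we use Young's inequality
$\gamma e^{\Sigma/\gamma}\le\hat e+(\gamma-1)\hat\eta$. For $T_3,\dots,T_6$ we
use $y\ge w(1+\log y-\log w)$, and for $T_6$ also Lemma \ref{logc}. We obtain
\begin{align*}
T_1&=w(kP-b)\bar\eta\big(1+\Sigma-(\gamma-1)\lambda+h(\hat e)\big),\\
T_2&\ge wb\bar\eta\big(1+\gamma(e^{\Sigma/\gamma}-1)+(\gamma-1)(1-\hat\eta)\big),\\
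T_3&\ge w(V-k)P\bar\eta\big(1+\Sigma-(\gamma-1)\lambda-\log w\big),\\
T_4&\ge wPV'\bar X(1+\Sigma-\gamma\lambda-\log w)+wPV'\int_0^z\bar\eta\lambda,\\
T_5&\ge wzn\bar\eta(1+\lambda),\\
T_6&\ge(wK_1+\omega L)(1-\bar X)+wK_1\int_z^1\bar\eta\lambda .
\end{align*}

3. We insert these bounds in \eqref{split}. By \eqref{id}, the terms containing
$\Sigma$ cancel $-w\Psi_z$ exactly. The last term of $T_2$ has a nonnegative
integral. By Fubini's theorem and Lemma \ref{ints}, the terms containing
$\lambda$ contribute
\[
-w\big(\Gamma-(\gamma-1)b\big)\int\bar\eta\lambda\ \ge\ cw\int\bar\eta\,h(\hat\eta).
\]
By \eqref{Kw}, the terms which do not depend on the state are
\[
w\int\big((z\bar e)'+zn\bar\eta-K_1\bar X\big)
-w\log w\int\big((z\bar e)'-kP\bar\eta\big)
-\omega\Big(\int L\bar X+\mu J\Big)-\omega^2\int j_w .
\]
Here $zn\bar\eta-K_1\bar X=-\bar XVP'$. By \eqref{int1}, the first integral
vanishes, the second is $V_1^2-d_0$, and $\int L\bar X+\mu J=d_0$. Moreover,
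\[
w\Psi(1,2\log w)=(V_1^2-2b)w\log w+\gamma b(w^{1+2k}-w).
\]
Using also \eqref{bsmall}, we arrive at
\begin{equation}\label{core}
\mathcal Q_w+w\Psi(1,2\log w)\ge H(w)+\mathcal S
+cw\int\bar\eta\big(h(\hat e)+h(\hat\eta)\big).
\end{equation}

4. If $2\log w$ is replaced by $2\log(\vartheta w)$ in \eqref{core}, then $H$ is
replaced by
\[
H_\vartheta=H+(V_1^2-2b)w\log\vartheta-\gamma b(1-\vartheta^{2k})w^{1+2k}.
\]
As $w\to\infty$, we have $H_\vartheta=\gamma b\vartheta^{2k}w^{1+2k}+O(w\log w)$.
So $H_\vartheta\ge w$ for $w\ge w_1(\gamma,\vartheta_0)$. For $w\le w_1$, we
have $H_\vartheta\ge H-C(1-\vartheta)$. By Lemma \ref{Hpos}, in both cases
\[
H_\vartheta\ge\frac{c\,\omega^2}{1+w}-C\,\frac{1-\vartheta}{1+w^2}.
\]
Finally, $|V_w-V|\le C|\omega|/(1+w)$. Hence, for every small $c'>0$,
\[
\mathcal S\ge c'w\int(\sv-V\sqrt X)^2-\frac{Cc'\omega^2}{1+w}.
\]
Taking $c'$ small enough completes the proof.
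\end{proof}

\section{Steady Flows in Stream Coordinates}

From now until the end of \S4, we consider a solution as in Theorem \ref{main}.
The constant $C_0$ will be large, and so $M^2\ge2C_0$ is large.

\subsection{The balance laws}

The mass equation gives a stream function $m$ with $m_r=2r\rho u$ and
$m_x=-2r\rho v$. It vanishes on $\{r=g\}$ and equals
\[
\sigma(x)^2:=s(x)^2-m_0
\]
on the shock. By Definition \ref{def}(i) and $\mathbf{(u)}$, the map
$(x,r^2)\mapsto(x,m)$ is bi-Lipschitz on bounded sets. In the new coordinates,
\begin{equation}\label{kin}
(r^2)_m=\eta:=\frac1{\rho u},\qquad (r^2)_x=\frac{2rv}u,\qquad 0<m<\sigma^2 .
\end{equation}
As in \cite{Wagner}, for a Lipschitz test function $\varphi$, the expression
$2r\rho(u\varphi_x+v\varphi_r)\dd x\dd r$ becomes $\partial_x\varphi\dd x\dd m$.
Hence the last line of \eqref{euler} states that $\partial_xB=0$ and
$\partial_xS\ge0$ in the sense of distributions. By Definition \ref{def}(ii),
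this remains true if $B$ and $S$ are continued upstream of the shock, along
each line $m=\mathrm{const}$, by their traces.

Thus $S$ is nondecreasing along streamlines, and $B=\frac12$ on every
streamline which crosses the shock at some $x>1$. The streamlines which meet
$\{x=1\}$ also come from the free stream. We regard it as part of Definition
\ref{def} that $B=\frac12$ on them too; this is the only information about the
nose region that we use. So $B\equiv\frac12$, and in particular $u^2+v^2\le1$.

Let $p_b\ge0$ be the trace of $p$ on the body, with $p_b=0$ where $g=0$. The two
momentum equations and the boundary conditions give, for any locally Lipschitz
$\alpha(x,r)$,
\begin{gather}
D'=2gg'p_b,\label{Dp}\\
\frac{\mathrm d}{\mathrm dx}\int_0^{\sigma^2}\!\alpha v\dd m
=\int_0^{\sigma^2}\!\Big(v\big(\alpha_x+\tfrac vu\alpha_r\big)
+p\eta\big(\alpha_r+\tfrac\alpha r\big)\Big)\dd m
+2gp_b\,\alpha|_{r=g}-2sp_\infty\alpha|_{r=s}.\label{mom}
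\end{gather}
In particular, $D$ is nondecreasing.

On the shock, put $y=(M\sin\beta)^{-2}\in[0,1]$. Then \eqref{RH} gives
\begin{equation}\label{Ss}
e^{S}=e^{S_*}u_\infty^{\gamma+1}\sin^2\!\beta\,
\Big(1-\frac{\mu y}2\Big)\Big(1+\frac{2y}{\gamma-1}\Big)^\gamma
\ge e^{S_*}u_\infty^{\gamma+1}\frac{s'^2}{1+s'^2}.
\end{equation}
Also, \eqref{RH} and $\mathbf{(u)}$ give
$\sin^2\beta\le M^{-2}+(1+\sqrt\kappa)^{-1}$. Hence $s'\le C$.

\subsection{The drag as an energy}

Set $\mathcal E=1-u-p\eta$ and $E(x)=\int_0^{\sigma^2}\mathcal E\dd m$. By
\eqref{free} and \eqref{drag},
\begin{equation}\label{ED}
E-D=(1-u_\infty)\sigma^2-p_\infty s^2=O(s^2/M^2).
\end{equation}

\begin{lemma}\label{energy}
We have
\[
\mathcal E=\frac{v^2}{1+u}+\theta\,\frac{p\eta}{\gamma-1},\qquad
\text{where}\quad u^\gamma+c(1-u^\gamma)\le\theta:=1-\gamma\,\frac{1-u}{1+u}\le1 .
\]
\end{lemma}

\begin{proof}
The formula follows from $1-u^2=v^2+\frac{2\gamma}{\gamma-1}up\eta$. For the
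lower bound it suffices, by compactness, to show that $(1+u)\phi(u)>1$ on
$[\sqrt\kappa,1]$, where $\phi(u)=\frac{1-u^\gamma}{\gamma(1-u)}$ and $\phi(1)=1$.
For $u<1$, $\phi(u)$ is the mean of $t^{\gamma-1}$ over $(u,1)$. So it exceeds
both $1/\gamma$ and $(1+u)/2$. If $\gamma\le\sqrt2$, then
$1+\sqrt\kappa\ge\gamma$, and the first bound suffices. If $\gamma\ge\sqrt2$,
then $1+\sqrt\kappa\ge\sqrt2$, and the second one suffices.
\end{proof}

\begin{lemma}\label{apriori}
If $C_0$ is sufficiently large, then for $1\le x<x_*$,
\[
D\asymp E\asymp1,\qquad s\asymp\sigma\asymp x^{1/2},\qquad
0\le D_*-D(x)\le Cx^{\nu-1/2}.
\]
\end{lemma}

\begin{proof}
We have $e^{kS}=(u^\gamma p\eta)^k\eta^\mu$. The monotonicity of $S$,
\eqref{Ss}, H\"older's inequality and Lemma \ref{energy} give
\[
c\int_1^xs\,(s')^{1+2k}\dd t\le\int_0^{\sigma^2}e^{kS}\dd m\le CE(x)^ks(x)^{2\mu}.
\]
If $s(x)\ge2s(1)$, H\"older's inequality bounds the left-hand side from below
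by $cs(x)^{2+2k}x^{-2k}$, so that $s^4\le CEx^2$. With
$\bar E(x)=1+\max_{[1,x]}E$, we thus have $s\le C\bar E^{1/4}x^{1/2}$ in all cases.

Let $I=\int_0^{\sigma^2}v\dd m$. Then
$|I|\le\sigma\sqrt{2E}\le C\bar E^{3/4}x^{1/2}$, and \eqref{mom} with $\alpha=1$
gives $2gp_b\le I'+2sp_\infty$. For $x\le y<x_*\le M^2$, \eqref{Dp} and an
integration by parts yield
\[
D(y)-D(x)\le A\int_x^yt^{\nu-1}(I'+2sp_\infty)\dd t\le C\bar E(y)^{3/4}x^{\nu-1/2}.
\]
Since $D(1)\le C$, this and \eqref{ED} imply $\bar E\le C\bar E^{3/4}$. All the
upper bounds follow, with constants independent of $C_0$.

Now $E\ge1/A-C/C_0$ and $p_\infty s^2\le C/C_0$. So $E\ge c$ for large $C_0$, and
$\sigma^2\ge E\ge c$. By \eqref{mom} with $\alpha=r$ and Lemma \ref{energy},
\[
\frac{\mathrm d}{\mathrm dx}\int_0^{\sigma^2}rv\dd m
\ge2(\gamma-1)E-2p_\infty s^2\ge c .
\]
The integral is at most $s\sigma\sqrt{2E}\le C\sigma x^{1/2}$ in absolute value.
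Hence $\sigma\ge cx^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main} for Problem I}

The assertions about $D$ are contained in Lemma \ref{apriori}. We prove
\eqref{shocklaw} and \eqref{flowlaw} in five steps. Put
\[
\varepsilon(x)=x^{\nu-1/2}+x/M^2 .
\]

\noindent 1. \emph{Scaled variables.} Let $a=(D_*/J)^{1/2}\asymp1$ and
$\tau=a/\sigma$. Define
\[
w=\frac{(\sigma^2)'}{2a}=\frac{ss'}a,\quad z=\frac m{\sigma^2},\quad
\xi=\frac r\sigma,\quad \sv=\frac v\tau,\quad
\spp=\frac{u^\gamma p}{\tau^2},\quad \se=\frac{\spp\eta}{\gamma-1}.
\]
By $\mathbf{(g)}$, we have $g/\sigma\le C\varepsilon$ and
\begin{equation}\label{xi}
\xi^2=X+g^2/\sigma^2,\qquad 0\le1-X(1)=(g^2-m_0)/\sigma^2\le C\varepsilon^2 .
\end{equation}
So $(\eta,\sv,\se)$ is a state for a.e.\ $x$, and
$0\le\xi-\sqrt X\le C\varepsilon$. Because of the factor $u^\gamma$ in $\spp$,
\[
\Sigma=S-S_*+\log(m/a^2)
\]
exactly. Hence $\Sigma$ is nondecreasing along streamlines. By \eqref{Ss}, its
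value $\Sigma_s$ on the shock satisfies
\begin{equation}\label{vt}
\Sigma_s\ge2\log(\vartheta w),\qquad
\vartheta^2=\frac{u_\infty^{\gamma+1}\sigma^2}{s^2(1+s'^2)}\in[c,1],\qquad
1-\vartheta\le C(1+w^2)\varepsilon .
\end{equation}
Define the energy defect
\[
\sd=\frac{\mathcal E}{\tau^2}-\frac{\sv^2}2-\se
=\Big(\frac1{1+u}-\frac12\Big)\sv^2+(\theta u^{-\gamma}-1)\se .
\]
Lemmas \ref{energy} and \ref{apriori} and \eqref{ED} give
\begin{gather}
0\le c(u^{-\gamma}-1)\se\le\sd\le\tfrac12(u^{-1}-1)\sv^2+(u^{-\gamma}-1)\se,
\label{defect}\\
\int\big(\tfrac12\sv^2+\se+\sd\big)=E/a^2=J+O(\varepsilon).\label{cons}
\end{gather}

\noindent 2. \emph{The Lyapunov functional.} Set
\[
\mathcal F(x)=\int\ell\bar X-\int\Big(V\xi\sv+n\xi^2+\frac{\Psi(z,\Sigma)}z\Big),
\qquad \mathcal G(x)=\mathcal H+\int\sd .
\]
We claim that
\begin{equation}\label{equiv}
c\,\mathcal G-C\varepsilon\le\mathcal F\le C\mathcal G+C\varepsilon .
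\end{equation}
Indeed, by \eqref{cons} and $P'=n+\frac12V^2$,
\[
\mathcal F=\int\Big(\tfrac12(\sv-V\xi)^2+\sd+\se-\bar e-P'(\xi^2-\bar X)
-\frac\Psi z\Big)+O(\varepsilon).
\]
By \eqref{xi}, $-\int P'(\xi^2-\bar X)=\int P(\eta-\bar\eta)+O(\varepsilon)$. Also
$\se-\bar e+P(\eta-\bar\eta)=\bar eT$, where $T=\hat e-1+(\gamma-1)(\hat\eta-1)$.
Since $\Sigma\le\gamma(e^{\Sigma/\gamma}-1)\le T$, we have
\[
(\bar e-b\bar X/z)(T-\Sigma)\le\bar eT-\Psi/z\le\bar e\,(T-\Sigma).
\]
As $T-\Sigma=h(\hat e)+(\gamma-1)h(\hat\eta)$, \eqref{equiv} follows from
\eqref{bsmall}. Moreover, $\Psi/z\ge\bar e\Sigma$, and $\Sigma\ge\log z-C$ for
$x<2$ by $\mathbf{(U)}$. Hence $\mathcal F\le C$ on $(1,2)$.

\smallskip\noindent 3. \emph{The derivative of $\mathcal F$.} Write
$\partial=\frac{\sigma^2}{2a}\frac{\mathrm d}{\mathrm dx}$, so that
$\partial\log\sigma^2=w$. We apply \eqref{mom} with
$\alpha=rV(m/\sigma^2)/(a\sigma^2)$. The term on the body is nonnegative, and
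$p_\infty s^2\le C\varepsilon$. Thus
\[
\partial\int V\xi\sv\ge\int\Big(\frac{V\sv^2}{2u}
+u^{-\gamma}\spp(V\eta+V'\xi^2)-w\ell\xi\sv\Big)-C\varepsilon .
\]
Differentiating $\xi^2$ at fixed $z$ and using \eqref{kin}, we find
\[
\partial\int n\xi^2=\int n\Big(\frac{\xi\sv}u+w(z\eta-\xi^2)\Big).
\]
Next, $\int\Psi/z=\int_0^{\sigma^2}\Psi(m/\sigma^2,\Sigma)\dd m/m$. For fixed $m$,
the function $\Sigma$ is nondecreasing in $x$, and $\Psi$ is increasing in
$\Sigma$. The chain rule on each streamline, followed by an integration in $m$,
gives
\[
\partial\int\frac\Psi z\ge w\Psi(1,\Sigma_s)-w\int\Psi_z
\]
in the sense of distributions. We add these three relations and make three
replacements.
\begin{itemize}
\item In the second relation, we replace $\xi\sv/u$ by $\xi\sv$. Since $|v|\le1$
and $1-u=\mathcal E+p\eta\le C\mathcal E$, the error is at most
$C\tau^{-1}\int\mathcal E\le C\tau\le C\varepsilon$.
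\item In the first relation, we replace $u$ by $1$. Since $V\ge\mu$ and
$(\gamma-1)V\ge\mu$, \eqref{defect} shows that we gain at least $\mu\int\sd$.
\item We replace $\xi$ by $\sqrt X$. This decreases the pressure term, and
changes the other terms by $O((1+w)\varepsilon)$.
\end{itemize}
By \eqref{cons}, the last term in the definition of $\mathcal Q_w$ equals
$-\mu\omega\int\sd+O(|\omega|\varepsilon)$. Therefore
\[
-\partial\mathcal F\ge\mathcal Q_w+w\Psi(1,\Sigma_s)+\mu w\int\sd
-C(1+w)\varepsilon .
\]
Proposition \ref{key} and \eqref{vt} now give
\begin{equation}\label{diss}
\partial\mathcal F+c\,w\,\mathcal G+\frac{c\,\omega^2}{1+w}\le C(1+w)\varepsilon .
\end{equation}

\noindent 4. \emph{The position of the shock.} By \eqref{equiv}, we may replace
$c\,w\,\mathcal G$ in \eqref{diss} by $2\delta w\mathcal F$, where $\delta>0$ is
small and $2\delta<\frac12-\nu$. Since $\sigma^2\asymp x$,
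\[
\big(\sigma^{4\delta}\mathcal F\big)'+c\,x^{2\delta-1}\frac{\omega^2}{1+w}
\le Cx^{2\delta-1}(1+w)\varepsilon .
\]
We have $\int_1^x(1+w)\dd t\le Cx$. Summing over dyadic intervals, we see that
the integral of the right-hand side over $(1,x)$ is at most
$C(1+x^{1+2\delta}/M^2)\le Cx^{2\delta}\Delta(x)^2$. Using \eqref{equiv},
$\varepsilon\le\Delta^2$ and $\mathcal F(1+)\le C$, we obtain, for a.e.\ $x$,
\begin{equation}\label{decay}
\mathcal G(x)+x^{-2\delta}\int_1^xt^{2\delta-1}\frac{\omega^2}{1+w}\dd t
\le C\Delta(x)^2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
|\sigma^2-2ax|\le C+2a\int_1^x|\omega|\dd t
\le C+Cx^\delta\Delta\Big(\int_1^xt^{1-2\delta}(1+w)\dd t\Big)^{1/2}\le Cx\Delta .
\]
Since $s^2=\sigma^2+m_0$ and $R^2=2ax(1+O(\varepsilon))$, this proves
\eqref{shocklaw}. It also shows that $\tau/\tau_0=1+O(\Delta)$.

\smallskip\noindent 5. \emph{The flow field.} From \eqref{decay},
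\eqref{defect} and $|y-1|\le C(h(y)^{1/2}+h(y))$, we obtain
\begin{equation}\label{lagr}
\int\Big(|\eta-\bar\eta|+|\sv-V\sqrt X|
+\Big|\frac{p\eta}{\tau^2}-P\bar\eta\Big|\Big)\le C\Delta .
\end{equation}
In particular, $r^2/s^2=\bar X(z)+O(\Delta)$ uniformly in $z$. Also
$r/s=\sqrt X+O(\varepsilon)$. The functions $V$, $P$ and $1/\bar\eta$ are
Lipschitz functions of $\bar X$; for the last one, the derivative is
$O(z^{2k-1})$. Hence, uniformly in $z$,
\[
(\varrho,\mathcal U,\mathcal P)(r/s)=\big(1/\bar\eta,\ V\sqrt X,\ P\big)(z)+O(\Delta).
\]
Now $2r\dd r=\sigma^2\eta\dd z$, $\int\eta\le1$, $\rho\eta=1/u$, and
$\int(1-u)\le C\tau^2$. So the left-hand side of \eqref{flowlaw} is at most
\[
C\int\Big(\frac{|\eta-\bar\eta|}{\bar\eta}+|\sv-V\sqrt X|
+\Big|\frac{p\eta}{\tau^2}-P\eta\Big|\Big)+C\Delta .
\]
Since $\bar\eta\ge c$, \eqref{flowlaw} follows from \eqref{lagr}. \qed

\section{Proof of Theorem \ref{exist} for Problem II}

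We prescribe the shock $r^2=2x$ and solve inwards. The point is to obtain
bounds which are uniform down to $z=0$.

\smallskip\noindent 1. \emph{The equations.} Let $\psi$ be the stream function
which equals $r^2$ in the free stream. On the shock, $\sin^2\beta=1/(1+\psi)$.
We therefore impose $S=S_*-\log(1+\psi)$ and $B=\frac12$. For smooth flows with
$u>0$, system \eqref{euler} then reduces, in the coordinates $(x,\psi)$, to
\begin{equation}\label{vm}
r_x=v/u,\qquad (r^2)_\psi=1/(\rho u),\qquad v_x+2rp_\psi=0 .
\end{equation}
Put $z=\psi/(2x)$ and $y=1/\psi$. We seek $Z=(Z_1,Z_2,Z_3)(z,y)$ such that
\[
r^2=2x\bar Xe^{Z_1},\qquad \frac vu=\frac r{2x}(V+Z_2),\qquad
p=\frac{Pe^{Z_3}}{2x}.
\]
Then $1/\rho=\bar\eta e^{-kZ_3}(1+y)^{-k}$, and $B=\frac12$ determines $u(z,y,Z)$:
\[
u^2=\frac{1-\frac2\mu\,y(1-V)\bar XPe^{\mu Z_3}(1+y)^{-k}}
{1+yz\bar Xe^{Z_1}(V+Z_2)^2}.
\]
Note that $u=1$ if $y=0$ or $z=0$. Let a dot denote the total derivative
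$z\partial_z$, and let $\Theta=y\partial_y$. With $Y=u(V+Z_2)$, system \eqref{vm}
becomes
\begin{gather}
Q:=\dot Z_1+Z_2=0,\label{e1}\\
\dot Z_1-\Theta Z_1=F(z,y,Z):=(1-V)\Big(\frac{e^{-Z_1-kZ_3}}{(1+y)^ku}-1\Big),
\label{e2}\\
(z\partial_z-\Theta)(Pe^{Z_3})=z\big(\dot Y+Y-\tfrac12Y(V+Z_2)\big).\label{e3}
\end{gather}
At $z=1$, the shock conditions \eqref{RH} give $u=(1+\kappa y)/(1+y)$ and
\begin{equation}\label{data}
Z=\Big(0,\ -\frac{\kappa V_1y}{1+\kappa y},\ -\log(1+y)\Big).
\end{equation}
We replace \eqref{e1} by
\begin{equation}\label{e4}
\dot Z_2-\Theta Z_2+zF_z-F_{Z_1}Z_2+F_{Z_2}\dot Z_2+F_{Z_3}\dot Z_3=0 .
\end{equation}
By \eqref{e2}, $Q=\Theta Z_1+F+Z_2$, which vanishes at $z=1$. By \eqref{e4},
$\dot Q=\Theta Q+F_{Z_1}Q$. For a solution which is a power series in $y$, the
coefficients of $Q$ therefore vanish one after another. So \eqref{e1} is
recovered.

At $(y,Z)=0$, the determinant of the coefficients of $(\dot Z_2,\dot Z_3)$ in
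\eqref{e4} and \eqref{e3} is $P-kz(1-V)=k^2zN/(2W)\ge c$. Hence \eqref{e2},
\eqref{e3} and \eqref{e4} take the form
\begin{equation}\label{CK}
\dot Z=\Theta Z+\mathcal N,\qquad
\mathcal N=\mathcal A(z,y,Z)\Theta Z+\mathcal R(z,y,Z).
\end{equation}
Here $\mathcal A$ and $\mathcal R$ are holomorphic in $(y,Z)$ in a fixed polydisc
about $0$, and continuous in $z\in[0,1]$. By \eqref{id}, $\mathcal R(z,0,0)=0$.
At $z=0$, the linear part of $\mathcal N$ is
\begin{equation}\label{lin}
\mu\big(-Z_1-kZ_3-ky,\ \ -Z_2+k\Theta Z_3,\ \ 0\big).
\end{equation}

\noindent 2. \emph{Convergence of the series.} Write
$Z=\sum_{j\ge1}Z^{(j)}(z)y^j$. Each $Z^{(j)}$ solves a linear differential
equation whose source depends on the earlier coefficients, so it exists on
$(0,1]$. We use the Cauchy--Kovalevskaya method of majorants. Fix an integer
$j_0$, and set
\[
t=-\log z,\qquad \|Z\|=\sum_{j\le j_0}|Z^{(j)}|_1\,\lambda(t)^j,
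\]
where $|\cdot|_1$ is the $\ell^1$ norm on $\mathbb R^3$. The corresponding scalar
norm is an algebra norm modulo $y^{j_0+1}$, and $\|Z\|\le\|\Theta Z\|$. Since
$\max(\mu,2\mu k)\le\frac12$, the norm of \eqref{lin} is at most
$\frac12\|\Theta Z\|+\lambda$. By Cauchy's estimates and continuity at $z=0$,
there are $\delta_0,t_0,C_2>0$, independent of $j_0$, such that
$\lambda+\|Z\|\le\delta_0$ implies
\[
\|\mathcal N\|\le C_2\|\Theta Z\|+C_2\lambda\quad(t\ge0),\qquad
\|\mathcal N\|\le\tfrac34\|\Theta Z\|+C_2\lambda\quad(t\ge t_0).
\]
Take $\lambda(t)=\lambda_0e^{-C_2\min(t,t_0)}$. By \eqref{CK}, as long as
$\lambda+\|Z\|\le\delta_0$,
\[
\frac{\mathrm d}{\mathrm dt}\|Z\|
\le\Big(\frac{\lambda'}\lambda-1\Big)\|\Theta Z\|+\|\mathcal N\|
\le-\frac14\|Z\|+C_2\lambda_0 .
\]
By \eqref{data}, $\|Z\|\le C\lambda_0$ at $t=0$. For small $\lambda_0$, a
continuity argument gives $\|Z\|\le C\lambda_0$ for all $t\ge0$. Letting
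$j_0\to\infty$, we obtain a smooth solution with $|Z|\le C\lambda_0$ for
$0<z\le1$ and $|y|<\lambda_1:=\lambda_0e^{-C_2t_0}$.

\smallskip\noindent 3. \emph{The flow.} Choose $\lambda_0$ so small that
$u>\sqrt\kappa$ and $V+Z_2\ge\frac12$, and let $m_0>1/\lambda_1$. Set
$g(x)=r(x,m_0)$. Since $r_\psi>0$, the region $m_0\le\psi\le2x$ is mapped onto
$g(x)\le r\le\sqrt{2x}$, and we obtain a smooth solution of \eqref{euler} there.
It satisfies \eqref{RH} on the shock and $v=g'u$ on the body. We continue it by
the free stream in the rest of the fluid domain, including the duct
$r<\sqrt{m_0}$. Finally, with constants depending on $m_0$,
\[
g^2=2x\,\bar X\Big(\frac{m_0}{2x}\Big)e^{Z_1}\asymp x^{1/\gamma},\qquad
g'=\frac g{2x}(V+Z_2).
\]
This gives $\mathbf{(g)}$, and $\mathbf{(U)}$ follows from Lemma \ref{energy}. \qed

\appendix
\section{Proof of Lemma \ref{Hpos}}

Set $c_1=1+\frac54\kappa+\frac12\kappa^2-\frac k4$. Since
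$\ell-\mu V=k(V+zW')$, \eqref{int1} gives
$k^{-2}H\ge\int(\Lambda(w)-\omega^2i_w)$, where
\[
\Lambda(w)=c_1(w\log w-\omega)+\tfrac18\big(w^{1+2k}-w-2k\omega\big),\qquad
i_w=\frac{(V+zW')^2}{2(V+\mu\omega)} .
\]
We bound the integrand from below, uniformly in $z$. By \eqref{Wp} and
$k\le V\le1-\kappa$,
\begin{equation}\label{i1}
i_1\le\frac{(1-\kappa/2)^2}{2(1-\kappa)}\le\frac{49}{96}.
\end{equation}

\noindent\emph{Case 1: $w\ge1$.} We have
$c_1k(1+2k)\ge k(1-\frac k4)(1+2k)\ge1.122$. By the inequality of arithmetic
and geometric means,
\[
\Lambda''=\frac{c_1}w+\frac{k(1+2k)}4w^{2k-1}\ge1.05\,w^{-\mu}.
\]
On the other hand, \eqref{i1} and $1+\mu\omega\ge w^\mu$ give
\[
\partial_w^2(\omega^2i_w)=2i_1(1+\mu\omega/V)^{-3}\le\tfrac{49}{48}\,w^{-\mu}.
\]
The difference is at least $0.02/w$. Integrating twice from $w=1$, we obtain
\[
\Lambda-\omega^2i_w\ge0.02\,(w\log w-\omega)\ge c\,\omega^2/(1+w).
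\]

\noindent\emph{Case 2: $0<w\le1$.} With $y=1-w$,
\[
(1+w)\frac{w\log w-\omega}{\omega^2}
=1+\sum_{j\ge1}\frac{(j-2)y^j}{j(j+1)(j+2)}\ge\frac{5+w}6 .
\]
By Bernoulli's inequality, $w^{1+2k}-w-2k\omega\ge2k\omega^2$. Put
$\alpha_0=\frac56c_1+\frac k4$. Since $c_1\le1.2<2.1k$, we have
$\frac16c_1+\frac k4\ge0.3\,\alpha_0$. Hence
\[
\frac\Lambda{\omega^2}\ge\alpha_0\,\frac{1+0.3w}{1+w}\ge\frac{\alpha_0}{1+0.7w}.
\]
The function $1/i_w$ is affine in $w$. By compactness, it therefore suffices to
show that $1.7\,i_1<\alpha_0$ and $i_0<\alpha_0$ for all $z\in[0,1]$.

As $k\ge1-2\kappa$,
\[
\alpha_0=\tfrac56\big(1+\tfrac54\kappa+\tfrac12\kappa^2\big)+\tfrac k{24}
\ge\tfrac78>1.7\cdot\tfrac{49}{96},
\]
which is the first inequality.

For the second, note that $\frac25t^2\ge0.3t-0.06$ for all real $t$. With
$t=1-W/\kappa$, \eqref{Wp} gives $zW'\le0.26\kappa+0.3W$. The resulting bound
for $i_0$ is the square of an affine function of $W$ divided by a positive
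affine function. It is thus convex in $W\in[0,\kappa]$, and so
\[
i_0\le\max\Big\{\frac{(1-\mu+0.26\kappa)^2}{2(1-2\mu)},\
\frac{(1-0.44\kappa)^2}{2(1-\mu-\kappa)}\Big\}.
\]
Both expressions increase with $\kappa$ at fixed $\mu$, and
$\kappa=\mu/(2-\mu)\le\frac58\mu$. After $\kappa$ is replaced by $\frac58\mu$,
both are convex in $\mu\in[0,\frac25]$. They equal $\frac12$ at $\mu=0$. At
$\mu=\frac25$ they equal $0.665^2/0.4$ and $0.89^2/0.7$, which are less than
$1.132$. Hence $i_0\le0.5+1.58\mu$.

Finally, $\alpha_0>1.14$ at $\mu=\frac25$, and
$\mathrm d\alpha_0/\mathrm d\mu\le\frac56\cdot\frac32\cdot\frac{25}{32}<1$. So
$\alpha_0\ge0.74+\mu$, and $\alpha_0-i_0\ge0.24-0.58\mu\ge0.008$. \qed

\end{document}
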